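# Sharp bounds on inferred engine performance for arbitrary finite source and sink

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal performance of a reversible engine between a finite source and sink can be estimated by averaging the unknown temperatures over a prior. These estimates are known to be exact when one reservoir is infinite. We bound their error for finite reservoirs with arbitrary heat capacities and initial temperatures. If one heat capacity is at most $r\le1$ times the other, the observer of the smaller reservoir infers at least $1/(1+r)$ of the maximum work and at least $1/(1+r)^2$ of the efficiency at maximum work. Both constants are optimal. We also find all pairs of smooth heat capacities for which the inference is always exact, and show that a weighted mean efficiency is correct through third order near equilibrium.

*Keywords:* Inference; Maximum work; Finite reservoirs

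## I. Introduction

In this paper, we ask how far an estimate based on prior information can lie from the true optimum of a heat engine. The engine runs between a finite source and a finite sink, and delivers its maximum work $W_*$ when a reversible process brings them to a common temperature [1,2]. The efficiency $\eta_*$ of this process has been studied for general reservoirs [3–5], and finite-time versions have also been treated [6].

The inference approach of Aneja and Johal [7,8] replaces the optimization by an average. An observer who does not know how far the process has advanced assigns a prior to the temperature of one reservoir, and evaluates work and efficiency at the mean temperature. Johal [9] applied this to perfect gases of unequal size.

The work closest to ours is that of Aneja, Katyayan and Johal [10], who treated unequal reservoirs obeying $S=\kappa U^{\omega_1}$. They showed that the estimates are exact when one reservoir is infinite, and that a weighted mean of the two observers' efficiencies agrees with $\eta_*$ to second order in the Carnot efficiency $\eta_c$. For finite sizes far from equilibrium, their evidence is numerical. We know of no earlier error bound in that regime.

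Here we keep their estimates and allow arbitrary equations of state. Suppose the heat capacity of reservoir $j$ is at most $r\le1$ times that of the other. Our main result is that the estimates of observer $j$ obey

$$
\tilde W_j\ge\frac{W_*}{1+r},\qquad \tilde\eta_j\ge\frac{\eta_*}{(1+r)^2}. \tag{1}
$$

Neither constant can be improved, for any $r$ or any pair of initial temperatures. For a class of reservoirs containing the whole model of Ref. [10], we also prove $\tilde\eta_j\le\eta_*(1+3r)/(1+r)$. The known exactness is the limit $r\to0$ of these bounds.

Section II sets up the model and Section III the prior. Section IV treats the temperature estimate and classifies the reservoirs for which it is exact. Sections V and VI derive the bounds on work and efficiency and show that Eq. (1) is optimal. Section VII concludes.

## II. Model

The source (1) and the sink (2) start at temperatures $T_+>T_->0$. We write $\theta=T_-/T_+=1-\eta_c$. The heat capacities $C_i(T)$ are continuous and positive, with $dU_i=T\,dS_i=C_i\,dT$. The model of Ref. [10] is the power law $C_i\propto T^\omega$, where $\omega=\omega_1/(1-\omega_1)$, with a constant ratio $\sigma=C_2/C_1$. The perfect gas is $\omega=0$.

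Let $s$ be the entropy received by the sink. The temperature $T_1(s)$ decreases and $T_2(s)$ increases. The absorbed heat, the work and the efficiency are

$$
Q(s)=\int_0^sT_1\,ds',\qquad W(s)=\int_0^s(T_1-T_2)\,ds',\qquad \eta(s)=\frac{W(s)}{Q(s)}. \tag{2}
$$

Both $Q$ and $W$ are concave. The efficiency is strictly decreasing, because $1-\eta$ is the ratio of the running averages of $T_2$ and $T_1$.

The work is largest at the point $s_*$ where $T_1=T_2=T_c$, and $W_*=W(s_*)$, $\eta_*=\eta(s_*)$. We assume that $W$ returns to zero at some $s=L$. This is guaranteed if the entropy of the sink is unbounded, as it is for $\omega\ge0$.

One case needs a convention. The source may reach $T=0$ while $W$ is still positive. For the power law with an infinite sink, this happens when $\theta<\omega_1$. The prior of Ref. [10] has mean at least $\omega_1T_+$ on every range $[T_m,T_+]$, so the exact agreement stated there fails for such $\theta$. We set $T_1(s)=0$ beyond the point of exhaustion. Physically, further entropy then reaches the sink by dissipation of work. With this convention no restriction on $\theta$ is needed, and nothing changes if the source is not exhausted.

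Regard $U_i$ as a function of entropy, and define

$$
B_i(x)=U_i\big(S_i(T_c)+x\big)-U_i\big(S_i(T_c)\big)-T_c\,x. \tag{3}
$$

This function is convex and nonnegative, with $B_i(0)=0$. Its derivative is the change in temperature caused by an entropy change $x$, starting from $T_c$. Then

$$
W(s_*+x)=W_*-V(x),\qquad V(x)=B_1(-x)+B_2(x). \tag{4}
$$

## III. Assignment of prior

The prior of Refs. [8–10] is $P_i(T)\propto C_i(T)/T$, on the range of temperatures for which $W\ge0$. It is uniform in entropy [8], so we take $s$ uniform on $[0,L]$. An exhausted source then has an atom of probability at $T_1=0$.

Since $W(L)=0$, the two observers obtain the same mean temperature:

$$
\overline T=\frac1L\int_0^LT_1\,ds=\frac1L\int_0^LT_2\,ds=\frac{Q(L)}L. \tag{5}
$$

This equality was found for the power law in Ref. [10]. Observer $i$ estimates the optimal state by the unique point $s_i$ at which reservoir $i$ has this temperature:

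$$
T_i(s_i)=\overline T,\qquad \tilde W_i=W(s_i),\qquad \tilde\eta_i=\eta(s_i). \tag{6}
$$

In terms of the true optimum,

$$
s_1=s_*-a_1,\qquad s_2=s_*+a_2,\qquad a_i=\int_{T_c}^{\overline T}\frac{C_i}{T}\,dT. \tag{7}
$$

If one reservoir is infinite, its temperature is constant, and Eq. (5) gives $\overline T=T_c$.

No other fixed distribution $\mu$ of $t=s/L$ has this property. For an infinite source and a perfect-gas sink, $T_2=T_-e^{\lambda t}$, where $\lambda=L/C_2$ takes every positive value as $\theta$ varies. Exactness requires $\int e^{\lambda t}d\mu=\int_0^1e^{\lambda t}dt$ for all $\lambda>0$. By uniqueness of the Laplace transform, $\mu$ is uniform.

## IV. Estimation of temperature

### A. Arbitrary source and sink

Both $a_1$ and $a_2$ have the sign of $\overline T-T_c$, so $s_*$ lies between $s_1$ and $s_2$. Since $\eta(s)$ decreases, *the two estimates always enclose the efficiency at maximum work*:

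$$
\tilde\eta_1>\eta_*>\tilde\eta_2\quad\text{if }\overline T>T_c. \tag{8}
$$

The inequalities reverse if $\overline T<T_c$, and both estimates are exact if $\overline T=T_c$.

Suppose both $C_i/T$ are strictly decreasing. From $dT_1/ds=-T_1/C_1$ and $dT_2/ds=T_2/C_2$, both temperatures are convex, non-affine functions of $s$. Jensen's inequality gives $T_i(L/2)<\overline T$. But $T_c$ lies between $T_1(s)$ and $T_2(s)$ at every $s$, so $T_c<\overline T$.

The ordering (8), seen in the plots of Ref. [10], therefore holds for every $\theta$ and $\sigma$ when $\omega<1$. By concavity it is reversed when $\omega>1$, provided the source is not exhausted.

The error has a simple statistical meaning. The events $T_1>T_c$ and $T_2>T_c$ have probabilities $s_*/L$ and $1-s_*/L$. Hence $T_c$ is exactly the median of the pooled prior $(P_1+P_2)/2$, whose mean is $\overline T$. This extends an observation made for identical reservoirs in Ref. [8]. The median is thus an exact estimator at all sizes, but it requires both heat capacities. We continue with the mean, which each observer obtains from one heat capacity and one range.

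### B. Near-equilibrium estimation

For the rest of this section, let the heat capacities be smooth. Put

$$
\alpha=T/C_1,\qquad \beta=T/C_2,\qquad k=\alpha+\beta.
$$

These functions and their temperature derivatives are evaluated at $T_c$.

We label a process by $(T_c,W_*)$ and consider the area under its work curve,

$$
\mathcal A=\int\max\{W_*-V(x),0\}\,dx.
$$

At fixed $x$, Eqs. (3) and (4) give $\partial V/\partial T_c=(T_1-T_c)/\alpha+(T_2-T_c)/\beta$. The integrand vanishes at the ends of its support, so Eq. (5) yields the exact relations

$$
\frac{\partial\mathcal A}{\partial W_*}=L,\qquad
\frac{\partial\mathcal A}{\partial T_c}=-\frac{k}{\alpha\beta}\,L\,(\overline T-T_c). \tag{9}
$$

To expand $L$, write

$$
V(x)=\frac k2\,\xi^2,\qquad \xi=x\,(1+px+qx^2+ux^3+vx^4+\cdots)^{1/2}.
$$

Near $x=0$, $\xi$ is a smooth coordinate that depends smoothly on $T_c$. The ends of the range are at $\xi=\pm\xi_0$, with $\xi_0=(2W_*/k)^{1/2}$.

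By Lagrange inversion, the coefficient $b_n$ of $\xi^n$ in $x(\xi)$ is $1/n$ times the coefficient of $x^{n-1}$ in $(1+px+\cdots)^{-n/2}$. Therefore

$$
L=2\left(\xi_0+b_3\xi_0^3+b_5\xi_0^5\right)+O(\xi_0^7), \tag{10}
$$

$$
b_3=-\frac q2+\frac58p^2,\qquad
b_5=-\frac v2+\frac78(2pu+q^2)-\frac{63}{16}p^2q+\frac{231}{128}p^4. \tag{11}
$$

It follows that $\mathcal A=\frac43W_*\xi_0[1+O(W_*)]$, and this expansion may be differentiated in $T_c$. Equation (9) gives $\overline T-T_c=\alpha\beta k'W_*/(3k^2)+O(W_*^2)$. Using $T_+-T_-=k\xi_0+O(\xi_0^2)$, we obtain

$$
\overline T-T_c=\frac{\alpha\beta k'}{6k^3}\,T_+^2\eta_c^2+O(\eta_c^3). \tag{12}
$$

For the power law, the leading term is $T_+\sigma(1-\omega)\eta_c^2/[6(1+\sigma)^2]$, in agreement with Ref. [10].

### C. Reservoirs for which the estimate is exact

Let $I$ be an open interval of temperatures. We show that *$\overline T=T_c$ for every process whose temperature ranges lie in $I$ if and only if*

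$$
\frac{T}{C_1}=c_1+\nu T,\qquad \frac{T}{C_2}=c_2-\nu T\qquad\text{on }I, \tag{13}
$$

*for some constants $c_1,c_2,\nu$.*

Assume Eq. (13), and put $y=\beta(T_1-T_c)+\alpha(T_2-T_c)$, with $\alpha$ and $\beta$ fixed at $T_c$. Then $dy/ds=-\nu y$ and $y(s_*)=0$, so $y$ vanishes identically. Averaging over $s$ gives $k(\overline T-T_c)=0$.

Conversely, assume exactness. By Eq. (9), $\mathcal A$ and hence $L$ are locally independent of $T_c$ for small $W_*$. By Eq. (10), $k$, $b_3$ and $b_5$ are constant on $I$. We may thus write $\alpha=g+z(T)$ and $\beta=g-z(T)$, with $g>0$ constant.

The derivatives of $V$ are

$$
V^{(n+2)}(0)=(-\alpha\,\partial_T)^n\alpha+(\beta\,\partial_T)^n\beta,
$$

from which

$$
\begin{aligned}
p&=-z'/3,\\
q&=(z'^2+2zz'')/12,\\
u&=-\left[z'^3+8zz'z''+(g^2+3z^2)z'''\right]/60,\\
v&=\left[z'^4+22zz'^2z''+(g^2+3z^2)(4z''^2+7z'z''')+4z(g^2+z^2)z''''\right]/360.
\end{aligned} \tag{14}
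$$

Substitution in Eq. (11) gives

$$
b_3=\frac{z'^2-3zz''}{36},\qquad b_5=R-\frac{g^2}{180}\left(z''^2+zz''''\right). \tag{15}
$$

Here $R$ collects the terms free of $g$. It is a polynomial in $z'^2$, $zz''$, $z^2z'z'''$ and $z^3z''''$.

Put $X=zz''$ and $c=36b_3$, so that $z'^2=3X+c$. Differentiating this relation twice gives

$$
3zz'''=-z'z'',\qquad 3zz''''=-z''^2-4z'z'''. \tag{16}
$$

Hence $z^2z'z'''=-X(3X+c)/3$ and $z^3z''''=X^2+4cX/9$, so $R$ is a polynomial in $X$ alone. The first relation in Eq. (16) also shows that $zz''^3$ is a constant, $K$.

Suppose $K\ne0$. Then $z^2=X^3/K$, and Eq. (15) becomes

$$
b_5=R(X)-\frac{g^2K}{180}\left(\frac2X+\frac{4c}{9X^2}\right).
$$

The function $X(T)$ is not constant, since otherwise $z$ would be constant and $K$ would vanish. So $X$ covers an interval. The right-hand side is a nonconstant rational function of $X$, which contradicts the constancy of $b_5$.

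Therefore $K=0$. If $z''$ were nonzero somewhere, $z$ would then vanish on a neighbourhood of that point, which is impossible. Thus $z''=0$ on $I$, and Eq. (13) follows.

For two samples of one substance, Eq. (13) forces $\nu=0$, leaving only the Fermi-gas law $C\propto T$. Different substances allow further solutions. For example, a perfect-gas source is inferred exactly when paired with a sink having $C_2=C_1T/(T_0-T)$ for $T<T_0$.

## V. Estimation of work

### A. Bounds for arbitrary sizes

We return to continuous heat capacities. Split the work as $W=F+G$, where

$$
F(s)=\int_0^s(T_1-\overline T)\,ds',\qquad G(s)=\int_0^s(\overline T-T_2)\,ds'.
$$

Both functions are concave. By Eq. (5) they vanish at $0$ and $L$, so they are nonnegative in between. Their maxima are at $s_1$ and $s_2$, respectively. Consequently

$$
W_*\le F(s_1)+G(s_2)\le\tilde W_1+\tilde W_2. \tag{17}
$$

In terms of the losses $D_i=W_*-\tilde W_i\ge0$, this says $D_1+D_2\le W_*$.

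Now let $j$ denote the smaller reservoir and $l$ the larger one, in the sense that

$$
C_j(T)\le r\,C_l(T),\qquad 0<r\le1, \tag{18}
$$

at all positive temperatures in the range of reservoir $j$. Either may be the source. Equations (4) and (7) give

$$
D_j=B_j(a_j)+B_l(-a_j),\qquad D_l=B_l(a_l)+B_j(-a_l). \tag{19}
$$

We compare these expressions in three steps.

(i) Equation (18) holds between $T_c$ and $\overline T$, and

$$
B_i(a_i)=\int_{T_c}^{\overline T}(T-T_c)\frac{C_i}{T}\,dT.
$$

Hence $B_j(a_j)\le rB_l(a_l)$. Likewise $|a_j|\le r|a_l|$.

(ii) Give each reservoir the same entropy change $x$ from $T_c$, with $x$ between $0$ and $-a_j$. Reservoir $j$ stays within its range, because $|a_j|\le|a_l|$ and its entropy change at $s_l$ is $-a_l$. Since $C_j\le C_l$ there, its temperature moves at least as far as that of reservoir $l$. This is also true if it reaches $T=0$. Thus $|B_l'(x)|\le|B_j'(x)|$, and $B_l(-a_j)\le B_j(-a_j)$.

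(iii) The numbers $a_j$ and $a_l$ have the same sign, and $|a_j|\le r|a_l|$. Convexity and $B_j(0)=0$ give $B_j(-a_j)\le rB_j(-a_l)$.

Inserting these inequalities in Eq. (19), we find

$$
D_j\le r\,D_l. \tag{20}
$$

So the observer of the smaller reservoir always estimates the work at least as well as the other. Combining Eq. (20) with $D_j+D_l\le W_*$ gives $D_j\le rW_*/(1+r)$, that is,

$$
\boxed{\ \frac{W_*}{1+r}\le\tilde W_j\le W_*\ } \tag{21}
$$

### B. Optimality of the bound

Fix $r$, $T_+$ and $T_-$. Choose $E>r$ and a large number $M$, and put $\delta=E/M$ and $\Delta=(T_+-T_-)/M$. Consider a substance whose temperature, as a function of its entropy $y$ per unit size, is

$$
T=T_-+\Delta\,\tau(y),\qquad
\tau(y)=\begin{cases}0,&y<0,\\ 1,&0<y<1,\\ M,&y>1.\end{cases}
$$

The source has size $1$ and starts at $y=1+\delta$. The sink has size $r$ and starts at $y=-(1+\delta)/r$. The process is as follows.

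| Range of $s$ | Source $\tau$ | Sink $\tau$ | $W/\Delta$ at end of range |
|---|---|---|---|
| $(0,\ \delta)$ | $M$ | $0$ | $E$ |
| $(\delta,\ 1+\delta)$ | $1$ | $0$ | $E+1$ |
| $(1+\delta,\ 1+\delta+r)$ | $0$ | $1$ | $E+1-r$ |
| $(1+\delta+r,\ L)$ | $0$ | $M$ | $0$ |

Thus $s_*=1+\delta$ and $L=1+\delta+r+(E+1-r)/M$. The mean of $\tau$ is $(E+1)/L$, which lies strictly between $1$ and $M$ for large $M$. Hence $s_1=\delta$ and $s_2=1+\delta+r$, and

$$
\frac{\tilde W_2}{W_*}=\frac{E+1-r}{E+1},\qquad \frac{\tilde W_1}{W_*}=\frac{E}{E+1}. \tag{22}
$$

Letting $M\to\infty$ and then $E\downarrow r$, these ratios tend to $1/(1+r)$ and $r/(1+r)$.

The steps can be removed. Approximate $\tau$, boundedly and almost everywhere, by smooth functions of positive slope with the same values at the two initial states. These describe admissible reservoirs with $C_2=rC_1$, and $W$ and $Q$ converge uniformly. The quantities $L$, $\overline T$, $s_*$ and $s_i$ also converge. This is because the limiting $W$ has a unique maximum and crosses zero with nonzero slope, and the limiting $\overline T$ lies strictly between two levels.

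Equations (17) and (21) are therefore optimal, even for two samples of one substance. To make the source the smaller reservoir, use the replacement

$$
(T_1,T_2)\to(T_++T_--T_2,\ T_++T_--T_1).
$$

It preserves $W(s)$ and exchanges the observers.

### C. Comparison with other rules

A different prior or estimator cannot improve the order of the loss. Consider any rule that selects a sink temperature using only $C_2$ and the range of $T_2$, as the mean does.

Measure temperatures from a large reference value. Let the sink stay at the levels $-1,0,1$ for entropy intervals of lengths $2,r,2$. Let the source stay at $1,0,-\zeta$ for lengths $1,1,2+r$, where $\zeta=1/(2+r)$. Then $L=4+r$, the maximum is $W(2)=3$, and $W(L/2)=3-\zeta r/2$.

Reversing both the sign of the levels and the direction of $s$ leaves the sink unchanged. It produces a second source, with work curve $W(L-s)$. The rule makes the same choice for both sources, so for one of them it obtains at most $W(L/2)$. The relative loss is then at least $r/[6(2+r)]\ge r/18$.

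This example is also a limit of smooth ones. Take $C_2/T$ to be an even function of the level, with narrow peaks of areas $2,r,2$ on a small positive background. Take a symmetric sink range that just covers the peaks. Let $C_1/T$ equal $C_2/(rT)$ plus a narrow peak of area $4$ at $-\zeta$. Then Eq. (18) holds for this source and for its reflection. The mean source temperature increases continuously with $T_+$, so Eq. (5) fixes $T_+$. The profiles tend to the steps above as the peaks narrow and the background vanishes.

Thus *every such rule has a worst-case relative loss of at least $r/18$*, while that of the prior mean is exactly $r/(1+r)$.

## VI. Estimation of efficiency

### A. Bounds for arbitrary sizes

Assume Eq. (18). If $s_j\le s_*$, then $\tilde\eta_j\ge\eta_*$. Otherwise $s_l<s_*<s_j$, and

$$
s_j-s_*\le r(s_*-s_l)\le rs_*.
$$

Concavity of $Q$ then gives $Q(s_j)\le(1+r)Q(s_*)$. Together with Eq. (21), this yields in both cases

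$$
\boxed{\ \tilde\eta_j\ge\frac{\eta_*}{(1+r)^2}\ } \tag{23}
$$

In the example of Section V B, $Q(s_*)\to T_-$ and $Q(s_2)\to(1+r)T_-$ as $M\to\infty$. The same ratio of heats results when the observers are exchanged. Hence Eq. (23) is optimal, which completes the proof of the main result.

An upper bound on $\tilde\eta_j/\eta_*$ needs a further assumption. To see this, replace each $T_i(s)$ in the same example by $T_++T_--T_i(L-s)$. The ratio $\tilde W_2/W_*$ is unchanged, but now $s_2\to0$ and $s_*\to r$, so $\tilde\eta_2/\eta_*\to\infty$.

We therefore suppose that *$C_j$ is nondecreasing and $\ln C_j$ is concave in $\ln T$*. This holds for every power law with $\omega\ge0$. Only the case $s_j<s_*$ needs attention, since otherwise $\tilde\eta_j\le\eta_*$. In that case $s_*-s_j\le r(s_l-s_*)$ and $s_l\le L$, so

$$
s_*-s_j\le\frac{r}{1+r}(L-s_j),\qquad
\frac{\tilde\eta_j}{\eta_*}\le\frac{Q(s_*)}{Q(s_j)}. \tag{24}
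$$

(a) *Smaller source.* Since $T_1\le\overline T$ beyond $s_1$, Eqs. (5) and (24) give

$$
Q(s_*)-Q(s_1)\le\frac{r}{1+r}\,Q(L).
$$

Now regard $T_1$ as a function of the withdrawn heat $Q$. It is concave, because $dT_1/dQ=-1/C_1$ and $C_1$ is nondecreasing. Also $L\ge\int dQ/T_1$, with equality unless the source is exhausted. The Cauchy–Schwarz and Jensen inequalities give

$$
\overline T=\frac{Q(L)}L\le\frac1{Q(L)}\int_0^{Q(L)}T_1\,dQ\le T_1\big|_{Q=Q(L)/2}.
$$

Hence $Q(s_1)\ge Q(L)/2$, and $Q(s_*)/Q(s_1)\le1+2r/(1+r)$.

(b) *Smaller sink.* We use the one-dimensional Grünbaum inequality [11,12]: a real random variable with a log-concave density has probability at least $1/e$ of lying below its mean.

The variable $\ln T_2$ has density $C_2/L$, which is log-concave by assumption. Its mean is at most $\ln\overline T$. Therefore $s_2/L\ge1/e$. Concavity of $Q$ and Eq. (24) give

$$
\frac{Q(s_*)}{Q(s_2)}\le\frac{s_*}{s_2}\le1+\frac{(e-1)r}{1+r}.
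$$

Since $e-1<2$, the two cases combine with Eq. (23) into

$$
\boxed{\ \frac1{(1+r)^2}\le\frac{\tilde\eta_j}{\eta_*}\le\frac{1+3r}{1+r}\ } \tag{25}
$$

For the model of Ref. [10], Eqs. (21) and (25) hold with $r=\min(\sigma,1/\sigma)$. The relative error is thus at most $r$ for work and at most $2r$ for efficiency, uniformly in $\theta$ and $\omega_1$.

### B. Near-equilibrium estimation

Take smooth heat capacities and fix $T_+$. We can write

$$
\eta(s)=1-\frac{\int_0^1T_2(st)\,dt}{\int_0^1T_1(st)\,dt}.
$$

This is smooth in $(s,\theta)$ near $(0,1)$, where its slope in $s$ is $-k/(2T_+)$.

Put $\epsilon=\overline T-T_c$, which is $O(\eta_c^2)$ by Eq. (12). Then $a_1=\epsilon/\alpha+O(\epsilon^2)$ and $a_2=\epsilon/\beta+O(\epsilon^2)$. Equations (7) and (12) give

$$
\tilde\eta_1-\eta_*=\frac{\beta k'T_+}{12k^2}\eta_c^2+O(\eta_c^3),\qquad
\tilde\eta_2-\eta_*=-\frac{\alpha k'T_+}{12k^2}\eta_c^2+O(\eta_c^3). \tag{26}
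$$

Following the weighting idea of Refs. [9,10], define $\tilde\eta_m=w_1\tilde\eta_1+w_2\tilde\eta_2$, with

$$
w_1=\frac{C_2(\overline T)}{C_1(\overline T)+C_2(\overline T)},\qquad w_2=1-w_1.
$$

Since $w_1=\alpha/k+O(\epsilon)$, we have $w_2a_2-w_1a_1=O(\epsilon^2)$. Taylor's formula gives

$$
\tilde\eta_m-\eta_*=\eta'(s_*)(w_2a_2-w_1a_1)+\tfrac12\eta''(s_*)(w_1a_1^2+w_2a_2^2)+O(\epsilon^3)=O(\eta_c^4). \tag{27}
$$

So *the mean efficiency is correct through third order for any two smooth reservoirs*. Earlier work obtained second order for unequal power-law reservoirs [10], and third order for identical spin reservoirs at high temperature [8].

For the power law, the next term is explicit. Choose units with $T_+=1$ and $C_1=T^\omega$. Then $a_2=\sigma a_1$ and $w_1=\sigma/(1+\sigma)$. The first term in Eq. (27) vanishes, and $w_1a_1^2+w_2a_2^2=\sigma a_1^2$.

Expanding the two running averages at $\theta=1$ and $s=0$ gives

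$$
\tfrac12\eta''=-\frac{\beta\beta'-\alpha\alpha'}6-\frac{\alpha k}4
=-\frac{(1+\sigma)\,[2(1-\omega)(1-\sigma)+3\sigma]}{12\sigma^2}.
$$

With $a_1=\sigma(1-\omega)\eta_c^2/[6(1+\sigma)^2]+O(\eta_c^3)$, we obtain

$$
\tilde\eta_m-\eta_*=-\frac{\sigma(1-\omega)^2\,[2(1-\omega)(1-\sigma)+3\sigma]}{432\,(1+\sigma)^3}\,\eta_c^4+O(\eta_c^5). \tag{28}
$$

Third order is therefore the most that this mean achieves in general.

## VII. Conclusion

We have obtained error bounds for the inference of maximum work that hold at every temperature ratio and for arbitrary equations of state. The two observers always enclose the efficiency at maximum work. The observer of the smaller reservoir obtains at least $1/(1+r)$ of the optimal work and $1/(1+r)^2$ of the corresponding efficiency, and these constants are the best possible. No rule based on that observer's information has a worst-case work loss of smaller order in $r$. At finite sizes, the estimates are exact for all initial temperatures precisely for the smooth heat capacities in Eq. (13).

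The extremal examples have sharply peaked heat capacities, so better constants may hold within the power-law family alone. We also do not claim that the upper constant in Eq. (25) is optimal.
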